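\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Rigidity and real rank zero on the product \\
of the Cantor set and the circle: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin and Matui that, for a
minimal homeomorphism of the product of the Cantor set and the
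circle, rigidity is equivalent to real rank zero of the crossed
product. A self-adjoint element is made invertible by a matrix
perturbation over a single Kakutani-Rohlin partition. No comparison
theory, stable rank or structure theorem for inductive limits is
needed. We then deduce that every rigid system has a crossed product
of tracial rank zero.
\end{abstract}

\section{Introduction}

Since the work of Putnam \cite{Pu}, the standard way to study the
crossed product of a minimal homeomorphism has been to break an
orbit, determine the structure of the resulting subalgebra, and
transfer that structure to the whole algebra. Lin and Matui \cite{LM}
carried this out on $X\times\T$, where $X$ is the Cantor set. They
call a minimal homeomorphism of $X\times\T$ rigid if its invariant
measures are determined by their images on $X$. Their main theorem
\cite[Corollary 3.11]{LM} says that rigidity, real rank zero of the
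crossed product $A$, and density of the image of $K_0(A)$ in
$\Aff(T(A))$ are equivalent. When the fiber maps are rotations, they
add tracial rank zero and an AT structure to the list
\cite[Theorem 5.6]{LM}. We give new proofs of both theorems.

In \cite{LM}, real rank zero is reached in several stages. The
orbit-breaking subalgebra is shown to be a simple AT-algebra, and its
traces and $K_0$-group are computed. It then has real rank zero by
\cite{BBEK} and tracial rank zero by \cite{L1}. The passage to $A$
follows Phillips \cite{Ph}, and needs almost commuting projections
and comparison by traces. The converse uses stable rank one and weak
unperforation.

Later work offers other routes, which are more general and rest on
more theory. Lin and Phillips \cite{LP} proved that density of $K_0$
implies tracial rank zero on any finite dimensional space, using
limits of recursive subhomogeneous algebras. The recent study
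\cite{LLW} of rigid systems relies on their result. One may instead
combine the $\mathcal Z$-stability theorem of Toms and Winter
\cite{TW} with R{\o}rdam's criterion \cite{R2}. The transfer step has
been put in abstract form by Archey and Phillips \cite{AP} and by
Elliott, Li, Niu and Wang \cite{ELNW}. Both take subalgebras of real
rank zero as input, together with stable rank one or strict
comparison. Closest in spirit to our proof is Suzuki's work on stable
rank \cite{S}, which uses individual tower algebras in place of their
limit. See also \cite{ABBL} for real rank zero when the tower algebras
are AF.

Our argument removes the transfer step. Given high towers, a
self-adjoint element with finite Fourier series splits as $a=b+c$.
Here $b$ is a matrix valued function, and $c=pcp$, where $p$ is the
projection onto a few levels at the ends of the towers. The norm of
$c$ is not small. But rigidity lets us perturb $b$ to an invertible
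self-adjoint matrix function $b'$ with
\[ p\,b'^{-1}p=0. \]
Then $(b'^{-1}c)^2=0$, so $b'+c$ is invertible whatever $c$ may be.
The construction of $b'$ takes an eigenvalue count and a $3\times3$
block matrix. For the converse we need only the Pimsner-Voiculescu
sequence and the basic properties of real rank zero.

Several ingredients are old. The eigenvalue count is a form of small
eigenvalue variation \cite{BBEK,BE}, obtained here from a Szeg\H{o}
type limit formula (see \cite{Ar}). Perturbation to distinct
eigenvalues is as in Choi and Elliott \cite{CE}. The block matrix has
the bordered form familiar from Lagrange multipliers; it is related to
the $2\times2$ trick of \cite[Lemma 3.9]{LM} and to the use of
nilpotents in \cite{R1}. The discreteness argument in the converse is
from \cite{LM}. For tracial rank we combine the technique of Berg
\cite{Be}, as used by Pimsner \cite{Pi}, with matrix units of the kind
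built in \cite{LP}. What we believe to be new is the use of the
relation $pb'^{-1}p=0$ and the short path it opens.

Section 2 fixes notation and recalls some elementary facts. The main
theorem is proved in Section 3. Section 4, on which it does not
depend, treats tracial rank. We do not revisit the results of
\cite{LM} on approximate conjugacy or on the stable rank and
comparability of non-rigid systems.

\section{Preliminaries}

A unital $C^*$-algebra has real rank zero if its invertible
self-adjoint elements are dense in its self-adjoint elements. In that
case every hereditary subalgebra is the closed linear span of its
projections and, if separable, has an increasing approximate unit of
projections \cite{BP}. We write $T(A)$ for the tracial state space of
$A$, and $D:K_0(A)\to\Aff(T(A))$ for the pairing with traces. The
eigenvalues of a self-adjoint $d\in M_n$ are listed as
$\lambda_1(d)\leq\dots\leq\lambda_n(d)$.

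Throughout, $\T=\R/\Z$, $\Omega=X\times\T$, and $\gamma$ is a minimal
homeomorphism of $\Omega$. As $\gamma$ permutes the connected
components, it has the form $\gamma(x,t)=(\alpha(x),\phi_x(t))$ with
$\alpha$ a minimal homeomorphism of $X$. Nothing is assumed about the
homeomorphisms $\phi_x$. Projection to $X$ gives an affine continuous
surjection $M_\gamma\to M_\alpha$ between the sets of invariant
probability measures.

\begin{df}[{\cite[Definition 3.1]{LM}}]
The homeomorphism $\gamma$ is rigid if $M_\gamma\to M_\alpha$ is
injective.
\end{df}

Let $A$ be the crossed product, generated by $C(\Omega)$ and a unitary
$u$ with $ufu^*=f\circ\gamma^{-1}$. Let $E:A\to C(\Omega)$ be the
canonical faithful conditional expectation. Since $\gamma$ is free and
minimal, $A$ is simple, $\nu\mapsto\tau_\nu=\nu\circ E$ identifies
$M_\gamma$ with $T(A)$, and every $\tau_\nu$ is faithful. For a clopen
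set $W\subset X$ we abbreviate $1_{W\times\T}$ to $1_W$. An element
$\sum_{|k|\leq N}f_ku^k$ with $f_k\in C(\Omega)$ is said to have
degree at most $N$. Elements of finite degree are dense in $A$.

Let $\{\xi_k\}$ be the standard basis of $\ell^2(\Z)$. For
$z\in\Omega$, define a representation $\pi_z$ of $A$ by
\[ \pi_z(f)\xi_k=f(\gamma^k(z))\xi_k,\qquad \pi_z(u)\xi_k=\xi_{k+1}. \]
The $k$-th diagonal entry of $\pi_z(a)$ is $E(a)(\gamma^k(z))$. If $a$
has degree at most $N$, the $(i,j)$ entry vanishes for $|i-j|>N$.
Let $a^{(n)}(z)\in M_n$ be the compression of $\pi_z(a)$ to the span
of $\xi_0,\dots,\xi_{n-1}$. It depends continuously on $z$.
\bigskip

Let $U\subset X$ be nonempty and clopen. Divide $U$ into finitely many
clopen sets $X_v$ on which the first return time to $U$ is a constant
$h(v)$. The levels $\alpha^k(X_v)$, $0\leq k<h(v)$, form a
Kakutani-Rohlin partition of $X$ (see \cite{HPS}). By subdividing the
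$X_v$ it can be made finer than any given clopen partition. Put
$\hgt(U)=\min_vh(v)$. This tends to infinity as $U$ shrinks to a
point, and $\mu(U)\leq1/\hgt(U)$ for all $\mu\in M_\alpha$.

Let $B_U$ be the $C^*$-algebra generated by $C(\Omega)$ and
$(1-1_U)u$. It is spanned by the elements $u^ifu^{-j}$ with
$f\in C(X_v\times\T)$ and $0\leq i,j<h(v)$. Sending such an element
to $f\otimes e_{ij}$, we identify
\[ B_U=\bigoplus_vC(X_v\times\T,M_{h(v)}). \]

Complex vector bundles over $\T$ are trivial, because the unitary
groups are connected. We also need the following standard consequence
of general position.

\begin{lem}\label{generic}
\begin{enumerate}
\item Every self-adjoint element of $C(\T,M_n)$ is a limit of elements
$w\diag(l_1,\dots,l_n)w^*$, where $w\in C(\T,M_n)$ is unitary and
$l_1<\dots<l_n$ belong to $C(\T,\R)$.
\item The invertible elements are dense in $C(\T,M_n)$.
\end{enumerate}
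\end{lem}
\begin{proof}
(1) We may assume that $n\geq2$ and that the given loop $d$ is smooth.
A self-adjoint matrix with a repeated eigenvalue is specified by a
complex $2$-plane, a real number and a self-adjoint operator on the
orthogonal complement. So the set $\Sigma$ of these matrices is a
smooth image of a manifold of dimension $4(n-2)+1+(n-2)^2=n^2-3$.
Hence $\{s-d(t):s\in\Sigma,\ t\in\T\}$ is a null set in the
$n^2$-dimensional space of self-adjoint matrices. Add to $d$ a small
constant outside this set. The new loop has distinct eigenvalues
everywhere, and trivializing its eigenline bundles gives $w$.

(2) Argue in the same way with the set of singular matrices. Such a
matrix is specified by a line and a linear map vanishing on it, which
takes $2n^2-2$ real parameters.
\end{proof}

\section{Real rank}

We first show that, for a rigid system, many eigenvalues of a long
compression stay near zero all the way around the circle.

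\begin{lem}\label{count}
Suppose that $\gamma$ is rigid. Let $a\in A$ be self-adjoint,
non-invertible and of degree at most $N$, and let $\ep>0$ and
$m\in\N$. Then there is $n_0\in\N$ with the following property. For
every $n\geq n_0$ and $x\in X$ there is $j\in\{0,\dots,n-m\}$ such
that
\[ |\lambda_i(a^{(n)}(x,t))|<\ep
\quad\text{for all }t\in\T\text{ and }j<i\leq j+m. \]
\end{lem}
\begin{proof}
Let $\nu_{n,z}$ be the uniform probability measure on
$\{z,\gamma(z),\dots,\gamma^{n-1}(z)\}$. For every continuous
$g:\R\to\R$,
\begin{equation}\label{szego}
\lim_{n\to\infty}\sup_{z\in\Omega}
\left|\frac1n\Tr g(a^{(n)}(z))-\nu_{n,z}(E(g(a)))\right|=0.
\end{equation}
Indeed, the $k$-th diagonal entries of $a^{(n)}(z)^r$ and $\pi_z(a^r)$
agree whenever $rN\leq k<n-rN$. This proves (\ref{szego}) for
polynomials, and the general case follows by uniform approximation on
$[-\|a\|,\|a\|]$.

Choose continuous functions $g_1,g_2$ with
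\[ 1_{(-\infty,-\ep]}\leq g_1\leq g_2\leq1_{(-\infty,\ep)}
\quad\text{and}\quad g_1(0)<g_2(0). \]
We claim that, for all large $n$,
\begin{equation}\label{gap}
\Tr g_2(a^{(n)}(x,t))\geq\Tr g_1(a^{(n)}(x,s))+m
\quad\text{for all }x\in X,\ s,t\in\T.
\end{equation}
Suppose that this fails at $(n_k,x_k,s_k,t_k)$ with $n_k\to\infty$.
Along a subsequence, $\nu_{n_k,(x_k,s_k)}$ and $\nu_{n_k,(x_k,t_k)}$
converge to invariant measures. These have the same image on $X$, so
by rigidity they are one measure $\nu$. Now (\ref{szego}) gives
$\tau_\nu(g_2(a)-g_1(a))\leq0$. But $g_2(a)-g_1(a)$ is positive, and
it is nonzero because $0$ is in the spectrum of $a$. This contradicts
the faithfulness of $\tau_\nu$.

Given $x$ and a large $n$, let $j$ be the maximum over $s\in\T$ of the
number of eigenvalues of $a^{(n)}(x,s)$ in $(-\infty,-\ep]$. For each
$t$, the matrix $a^{(n)}(x,t)$ has at most $j$ eigenvalues in
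$(-\infty,-\ep]$, and by (\ref{gap}) at least $j+m$ in
$(-\infty,\ep)$.
\end{proof}

Next we use $m$ small eigenvalues to make an $m\times m$ corner of the
inverse vanish.

\begin{lem}\label{border}
Let $b\in C(\T,M_{n+m})$ be self-adjoint and let $p\in M_{n+m}$ be a
projection of rank $m$. Regard $d=(1-p)b(1-p)$ as an element of
$C(\T,M_n)$. Suppose that, for some $j\in\{0,\dots,n-m\}$, we have
$|\lambda_i(d(t))|<\ep$ for all $t\in\T$ and $j<i\leq j+m$. Then there
is an invertible self-adjoint $b'\in C(\T,M_{n+m})$ with
\[ \|b-b'\|<2\ep\quad\text{and}\quad pb'^{-1}p=0. \]
\end{lem}
\begin{proof}
The hypothesis survives small perturbations of $d$. By Lemma
\ref{generic}~(1), after an arbitrarily small perturbation and
conjugation by a unitary commuting with $p$, we may assume
$d=\diag(l_1,\dots,l_n)$ with $l_1<\dots<l_n$. Replace $l_i$ by
\[ l_i-\ep\quad(i\leq j),\qquad 0\quad(j<i\leq j+m),\qquad
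l_i+\ep\quad(i>j+m). \]
This moves $b$ by at most $\ep$. The functions in the first group are
strictly negative and those in the last are strictly positive. So,
after reordering the basis, the new element has the form
\[ \begin{bmatrix}d_0&0&*\\0&0&y^*\\ {*}&y&*\end{bmatrix}, \]
where the blocks have sizes $n-m$, $m$, $m$, the last block
corresponds to $p$, and $d_0$ is invertible. By Lemma
\ref{generic}~(2), another arbitrarily small self-adjoint perturbation
makes $y$ invertible. Call the result $b'$.

Suppose that $b'(t)$ maps $(\zeta_1,\zeta_2,\zeta_3)$ to $(0,0,\eta)$.
The second row gives $\zeta_3=0$, the first then gives $\zeta_1=0$,
and the third gives $y(t)\zeta_2=\eta$. Taking $\eta=0$ shows that
$b'(t)$ is invertible. For general $\eta$, the equation $\zeta_3=0$
says that $pb'(t)^{-1}p=0$.
\end{proof}

\begin{prop}\label{invert}
Suppose that $\gamma$ is rigid. Let $a\in A$ be self-adjoint of finite
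degree and let $\ep>0$. Whenever $\hgt(U)$ is large enough, there is
an invertible self-adjoint $a'\in A$ with $\|a-a'\|<2\ep$ and
$a-a'\in B_U$.
\end{prop}
\begin{proof}
We may assume that $a$ is not invertible. Let its degree be at most
$N\geq1$, take $n_0$ from Lemma \ref{count} with $m=2N$, and suppose
$\hgt(U)\geq n_0+2N$. Define $b\in B_U$ by $b(z)=a^{(h(v))}(z)$ for
$z\in X_v\times\T$. Let $p=\sum_{i=-N}^{N-1}1_{\alpha^i(U)}$ be the
projection onto the lowest $N$ and highest $N$ levels of all towers.

The element $a$ is a sum of terms $fu^k1_{\alpha^j(X_v)}$ with
$|k|\leq N$ and $0\leq j<h(v)$. Those with $0\leq j+k<h(v)$ add up to
$b$. For each of the others, both $\alpha^j(X_v)$ and
$\alpha^{j+k}(X_v)$ lie under $p$. Hence $c=a-b$ satisfies $c=pcp$.

Fix $x\in X_v$. The compression of $b(x,t)$ by $1-p$ is
$a^{(h(v)-2N)}(\gamma^N(x,t))$, and $\gamma^N(x,t)$ stays in the
circle over $\alpha^N(x)$. By Lemma \ref{count}, we can apply Lemma
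\ref{border} to $b(x,\cdot)$. The resulting loop is also within $2\ep$
of $b(x',\cdot)$ for all $x'$ in a clopen neighborhood of $x$.
Partition each $X_v$ into finitely many clopen sets contained in such
neighborhoods, and use one loop on each piece. We obtain an invertible
self-adjoint $b'\in B_U$ with $\|b-b'\|<2\ep$ and $pb'^{-1}p=0$.

Now $cb'^{-1}c=cpb'^{-1}pc=0$, so $b'^{-1}c$ has square zero.
Therefore
\[ a'=b'+c=b'(1+b'^{-1}c) \]
is invertible, and $a-a'=b-b'$.
\end{proof}

\begin{thm}[{\cite[Corollary 3.11]{LM}}]\label{main}
Let $\gamma$ be any minimal homeomorphism of $X\times\T$, with crossed
product $A$. These conditions are equivalent.
\begin{enumerate}
\item $\gamma$ is rigid.
\item $A$ has real rank zero.
\item $D:K_0(A)\to\Aff(T(A))$ has uniformly dense range.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Self-adjoint elements of finite degree are dense
among all self-adjoint elements, so Proposition \ref{invert} applies.

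(1)$\Rightarrow$(3). Rigidity identifies $T(A)$ with $M_\alpha$. The
functions $\mu\mapsto\mu(f)$, with $f:X\to\R$ locally constant, are
dense in $\Aff(M_\alpha)$ by the Hahn-Banach theorem. Given such an
$f$, take a Kakutani-Rohlin partition with $\hgt(U)$ large and $f$
constant on each level. Let $m_v$ be the integer part of the sum of
the values of $f$ on the levels over $X_v$. Then
\[ \Bigl|\mu(f)-\sum_vm_v\mu(X_v)\Bigr|\leq\mu(U)\leq\frac1{\hgt(U)} \]
for all $\mu\in M_\alpha$. Thus $D(\sum_vm_v[1_{X_v}])$ approximates
the given function.

(2)$\Rightarrow$(1) and (3)$\Rightarrow$(1). Let
$\nu_1,\nu_2\in M_\gamma$ have the same image $\mu\in M_\alpha$, and
put $\tau_i=\tau_{\nu_i}$. The homomorphism
$\sigma=\tau_{1*}-\tau_{2*}:K_0(A)\to\R$ vanishes on the image of
$K_0(C(\Omega))$, because the rank of a projection over $\Omega$
depends only on $x$. By the Pimsner-Voiculescu sequence \cite{PV}, the
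quotient of $K_0(A)$ by this image is isomorphic to the group of
$\gamma$-invariant elements of $K_1(C(\Omega))$. Winding numbers
identify $K_1(C(\Omega))$ with $C(X,\Z)$. An invariant $f$ satisfies
$f(\alpha(x))=\pm f(x)$, so $|f|$ is constant, and evaluation at a
point embeds the invariant elements in $\Z$. Consequently
\[ \sigma(K_0(A))\subset\kappa\Z\quad\text{for some }\kappa>0. \]

If (3) holds, the linear functional
$\psi\mapsto\psi(\tau_1)-\psi(\tau_2)$ on $\Aff(T(A))$ takes its
values in $\kappa\Z$. It is therefore zero, and $\nu_1=\nu_2$.

If (2) holds, let $W$ be a level of a Kakutani-Rohlin partition with
$\hgt(U)>1/\kappa$. A projection $e\leq1_W$ satisfies
$0\leq\tau_i(e)\leq\mu(W)<\kappa$, which forces
$\tau_1(e)=\tau_2(e)$. These projections span a dense subspace of
$1_WA1_W$, so $\nu_1$ and $\nu_2$ agree on $W\times\T$. As the levels
cover $X$, we get $\nu_1=\nu_2$.
\end{proof}

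\section{Tracial rank}

\begin{df}[\cite{L1}]\label{TR}
A unital simple $C^*$-algebra $A$ has tracial rank zero if, given a
finite set $\mathcal G\subset A$, $\ep>0$ and a nonzero positive
$c\in A$, one can find a finite dimensional $C^*$-subalgebra $C$ whose
unit $e$ satisfies:
\begin{enumerate}
\item $\|ae-ea\|<\ep$ and $\dist(eae,C)<\ep$ for $a\in\mathcal G$;
\item $1-e$ is equivalent to a projection in $\overline{cAc}$.
\end{enumerate}
\end{df}

Since $\|eabe-eaebe\|\leq\|ae-ea\|\|b\|$, it is enough to consider
finite subsets $\mathcal G$ of a generating set.

Fix clopen sets $U_1\supset U_2\supset\cdots$ shrinking to a point of
$X$. The algebras $B_{U_n}$ increase; let $B$ be the closure of their
union. This is the orbit-breaking subalgebra. If $\gamma$ is rigid,
Proposition \ref{invert} shows at once that $B$ has real rank zero,
because elements of $B_{U_n}$ have finite degree and the perturbation
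can be taken in $B$.

For an open set $O\subset\Omega$, let $H(O)$ be the hereditary
subalgebra of $B$ generated by $C_0(O)$. We have
$\|fq\|\leq\sup_O|f|$ for $f\in C(\Omega)$ and a projection
$q\in H(O)$. Also $H(O)u^kH(O')=0$ when $O$ and $\gamma^k(O')$ are
disjoint.

\begin{lem}\label{small}
Suppose that $\gamma$ is rigid, and let $c\in A$ be nonzero and
positive. There is $\delta\in(0,1]$ such that every projection
$r\in B$ with $\tau(r)<\delta$ for all $\tau\in T(A)$ is equivalent to
a projection in $\overline{cAc}$.
\end{lem}
\begin{proof}
Scale $c$ so that $\|E(c)\|=1$, and take $c'$ of degree at most $N$
with $\|c-c'\|<1/4$. Choose a nonempty open set $O$ on which
$E(c)>3/4$, disjoint from $\gamma^k(O)$ for $0<|k|\leq N$. Let
$q\in H(O)$ be a nonzero projection. Then $qc'q=qE(c')q$, whence
$\|qcq-q\|<3/4$. So $qcq$ is invertible in $qAq$, and
$c^{1/2}(qcq)^{-1/2}$ is a partial isometry from $q$ to a projection
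in $\overline{cAc}$. Put $\delta=\min_\tau\tau(q)$. It remains to show
that $r$ is equivalent to a subprojection of $q$.

Any projection of $B$ is equivalent to one in some $B_{U_n}$. By
triviality of bundles, the latter is equivalent to a constant diagonal
projection over each circle, and hence over a clopen neighborhood of
each circle. Therefore $r\sim1_W$ and $q\sim1_{W'}$ for clopen sets
$W,W'\subset X$, and $\mu(W)<\mu(W')$ for all $\mu\in M_\alpha$. We
finish as in \cite{GW}. Every long enough $\alpha$-orbit segment
visits $W$ less often than $W'$, since otherwise a limit of empirical
measures would violate this inequality. In a Kakutani-Rohlin partition
with high towers which refines $W$ and $W'$, each tower thus has fewer
levels in $W$ than in $W'$. So $1_W$ is equivalent to a subprojection
of $1_{W'}$.
\end{proof}

The next lemma holds on all finite dimensional spaces (see \cite{Ku}
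and \cite[Section 3]{LP}), but on $\Omega$ it has a short proof.

\begin{lem}\label{null}
There are finite families of disjoint open subsets of $\Omega$, of
arbitrarily small diameter, whose union has measure one for every
$\nu\in M_\gamma$.
\end{lem}
\begin{proof}
Write $\gamma^n(x,t)=(\alpha^n(x),\phi_{n,x}(t))$. For $n\geq1$ and a
clopen set $W$ disjoint from $\alpha^n(W)$, consider the set of
$\theta\in C(X,\T)$ such that
\[ \theta(\alpha^n(x))-\phi_{n,x}(\theta(x))\neq0
\quad\text{for all }x\in W. \]
This set is open. It is also dense: for any $\theta$, the left side
can be approximated on $W$ by a locally constant function omitting
$0$, and this change is achieved by altering $\theta$ on $\alpha^n(W)$
only. There are countably many pairs $(n,W)$, so by Baire's theorem a
dense set of $\theta$ satisfies all these conditions. The graph of
such a $\theta$ has pairwise disjoint $\gamma$-translates, and is
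therefore null for every $\nu\in M_\gamma$. Take $M$ large and choose
such functions close to the constants $0,1/M,\dots,(M-1)/M$. Then cut
the open strips between consecutive graphs by a fine clopen partition
of $X$.
\end{proof}

We now close up a long orbit segment by Berg's technique
\cite{Be,Pi}.

\begin{lem}\label{berg}
Let $\mathcal F\subset C(\Omega)$ be finite and let $\ep>0$. There is
$K\in\N$ such that, for every $z\in\Omega$ and $n>K$, some projection
$P\in M_n$ of rank at least $n-K$ satisfies $P\xi_0=P\xi_{n-1}=0$ and
\[ \|[P,a^{(n)}(z)]\|<\ep\quad\text{for all }a\in\mathcal F\cup\{u\}. \]
\end{lem}
\begin{proof}
Take $L\in\N$ with $\omega=\pi/(2L)<\ep$. Choose a nonempty open set
$O$ such that every $f\in\mathcal F$ varies by less than $\ep$ on each
of $O,\gamma(O),\dots,\gamma^L(O)$. By minimality there is $R$ such
that any $R$ consecutive points of an orbit meet $O$. Put $K=2(R+L)$.

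Given $z$ and $n>K$, choose $i\in[0,R)$ and $j\in[n-L-R,n-L)$ with
$\gamma^i(z),\gamma^j(z)\in O$. Then $j-i>n-K+L$. Define
\[ \eta_k=\begin{cases}
\sin(k\omega)\xi_{i+k}+\cos(k\omega)\xi_{j+k}&0\leq k\leq L\\
\xi_{i+k}&L<k\leq j-i.\end{cases} \]
The unit vectors $\eta_1,\dots,\eta_{j-i}$ have disjoint supports in
$\{1,\dots,n-2\}$. Let $P$ be the projection onto their span. For
$1\leq k\leq L$, let $V_k$ be the plane spanned by $\xi_{i+k}$ and
$\xi_{j+k}$. These planes are mutually orthogonal.

For $f\in\mathcal F$, the commutator $[P,\pi_z(f)]$ is a direct sum of
operators on the $V_k$, of norm at most
$|f(\gamma^{i+k}(z))-f(\gamma^{j+k}(z))|<\ep$. Put $S=\pi_z(u)$. As
$\eta_0=\eta_{j-i}$, the range of $SPS^*$ is spanned by the vectors
$S\eta_{k-1}$, $1\leq k\leq j-i$. For $k>L$ we have
$S\eta_{k-1}=\eta_k$, while for $k\leq L$ these two vectors lie in
$V_k$ at angle $\omega$. Hence $\|SPS^*-P\|\leq\omega<\ep$.
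Compressing the commutators to $M_n$ gives the result.
\end{proof}

For rotations, the following is \cite[Theorem 5.6]{LM}. For general
fiber maps, the equivalence of (1)--(3) can also be obtained from
\cite{LP}.

\begin{thm}\label{TAF}
Let $\gamma$ be any minimal homeomorphism of $X\times\T$, with crossed
product $A$. These conditions are equivalent.
\begin{enumerate}
\item $\gamma$ is rigid.
\item $A$ has real rank zero.
\item $A$ has tracial rank zero.
\end{enumerate}
When every $\phi_x$ preserves orientation, in particular for
rotations, one may add:
\begin{enumerate}
\setcounter{enumi}{3}
\item $A$ is a unital simple AT-algebra of real rank zero.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{main} gives (1)$\Leftrightarrow$(2). The implication
(3)$\Rightarrow$(2) holds for all unital simple $C^*$-algebras
\cite[Theorem 3.4]{L1}, and (4)$\Rightarrow$(2) is trivial.

(1)$\Rightarrow$(3). Let a finite set $\mathcal F\subset C(\Omega)$,
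$\ep>0$ and a nonzero positive $c\in A$ be given. Take $\delta$ from
Lemma \ref{small} and $K$ from Lemma \ref{berg}. Choose $U$ among the
$U_n$ with $\hgt(U)>2K/\delta$. Intersect the sets $X_v\times\T$ with
a fine family from Lemma \ref{null}. Let $O_1,\dots,O_l$ be the
nonempty intersections, and put $h_s=h(v)$ when
$O_s\subset X_v\times\T$. The sets $\gamma^k(O_s)$, $0\leq k<h_s$, are
disjoint, and
\[ \sum_sh_s\nu(O_s)=1\quad\text{for all }\nu\in M_\gamma. \]
If the family is fine enough, every $f\in\mathcal F$ varies by less
than $\ep$ on each of these sets.

Each $H(O_s)$ has an increasing approximate unit of projections, along
which $\tau_\nu$ increases to $\nu(O_s)$. By Dini's theorem on $T(A)$,
there are projections $q_s\in H(O_s)$ with
$\sum_sh_s\tau(q_s)>1-\delta/2$ for all $\tau\in T(A)$. Since
$u^i1_{X_v}\in B$ for $0\leq i<h(v)$, we obtain a homomorphism
\[ \Phi:\bigoplus_sM_{h_s}\to B,\qquad
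\Phi(e^{(s)}_{ij})=u^iq_su^{-j}\quad(0\leq i,j<h_s). \]
Pick $z_s\in O_s$, and let $P_s\in M_{h_s}$ be given by Lemma
\ref{berg} for $z_s$. Put
\[ e=\Phi\Bigl(\bigoplus_sP_s\Bigr),\qquad
C=e\,\Phi\Bigl(\bigoplus_sM_{h_s}\Bigr)e. \]
Then $\tau(1-e)<\delta/2+K\sum_s\tau(q_s)\leq\delta$ for all $\tau$,
so Lemma \ref{small} gives condition (2) of Definition \ref{TR}.

For $a\in\mathcal F\cup\{u\}$ put
$\hat a=\Phi(\bigoplus_sa^{(h_s)}(z_s))$. We claim that
\[ \|(a-\hat a)e\|\leq\ep\quad\text{and}\quad\|e(a-\hat a)\|\leq\ep. \]
For $a=u$ both elements vanish, because each $P_s$ annihilates the
first and last basis vectors. For $f\in\mathcal F$, we have
\[ (f-\hat f)\Phi(1)=\sum_s\sum_{k=0}^{h_s-1}
\bigl(f-f(\gamma^k(z_s))\bigr)u^kq_su^{-k}. \]
The terms have norm at most $\ep$ and lie in the mutually orthogonal
algebras $H(\gamma^k(O_s))$. The same applies to $\Phi(1)(f-\hat f)$,
and the claim follows. Since $\|[\hat a,e]\|<\ep$ and
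$e\hat ae\in C$, we conclude that $\|[a,e]\|<3\ep$ and
$\dist(eae,C)\leq\ep$. Thus $A$ has tracial rank zero.

(3)$\Rightarrow$(4). This step is the same as in \cite{LM}, and it is
our only use of classification. By \cite{L2} and \cite{El}, a unital
separable simple nuclear $C^*$-algebra with tracial rank zero, the UCT
and torsion free $K$-theory is an AT-algebra. As a crossed product of
a commutative algebra by $\Z$, our $A$ is nuclear and satisfies the
UCT. When every $\phi_x$ preserves orientation, $\gamma$ acts on both
groups $K_i(C(\Omega))\cong C(X,\Z)$ by $f\mapsto f\circ\alpha^{-1}$.
The Pimsner-Voiculescu sequence then gives
\[ K_i(A)\cong\Z\oplus
\bigl(C(X,\Z)/\{f-f\circ\alpha^{-1}:f\in C(X,\Z)\}\bigr)
\qquad(i=0,1). \]
The second summand is a dimension group \cite{HPS}, hence torsion
free.
\end{proof}

\end{document}
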